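\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\R{{\mathbb R}}
\def\M{{\mathcal M}}
\def\G{{\mathcal G}}
\def\crit{\operatorname{Crit}}
\def\dist{\operatorname{dist}}
\def\ubox{\overline{\dim}_B}
\def\le{\leqslant}
\def\ge{\geqslant}

\title[The Lyapunov spectrum under sharp regularity assumptions]{The Lyapunov spectrum of interval maps under sharp regularity assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Hausdorff and packing dimensions of all positive level sets of the Lyapunov exponent, for every transitive interval map which is either $C^{1+}$ with finitely many critical points or $C^\infty$. Nothing is assumed about distortion, critical orders or critical orbits. For $C^r$ maps with arbitrary critical set we obtain a formula above an explicit threshold. Examples show that the H\"older condition and the threshold are optimal, and that the formula does not extend to exponent zero.
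\end{abstract}

\maketitle

\section{Introduction}

The ergodic theorem gives the Lyapunov exponent of a typical point of an invariant measure, but it does not say how many points of the phase space share a given exponent. Multifractal analysis answers this question in terms of dimension. For a uniformly expanding conformal map the answer is a Legendre transform of the pressure \cite{W}. Critical points destroy both expansion and the control of distortion, and the customary remedy is to assume that they are non-flat and that some form of the Koebe principle holds. We show that neither assumption is needed.

Let $I=[0,1]$. A map is $C^{1+}$ if its derivative exists and is H\"older continuous. We denote by $\G$ the class of topologically transitive maps $f:I\to I$ with at least one of the following properties:
\begin{enumerate}[a)]
\item $f$ is $C^{1+}$ and the set $\crit=\{Df=0\}$ is finite;
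\item $f$ is $C^\infty$.
\end{enumerate}
Flat critical points, critical relations and indifferent cycles are allowed, and in case b) so are uncountably many critical points. The level sets of the Lyapunov exponent and the \emph{Lyapunov spectrum} are
\[
J(\lambda):=\Big\{x\in I:\lim_{n\to\infty}\tfrac1n\log|Df^n(x)|=\lambda\Big\},\qquad L(\lambda):=\dim_HJ(\lambda),
\]
where the empty set has dimension $0$. Let $\M$ be the set of ergodic invariant probability measures. For $\mu\in\M$ let $h(\mu)$ be the entropy and $\lambda(\mu):=\int\log|Df|\,d\mu$; this number is non-negative (Lemma~\ref{lem:blokh}). For $t\in\R$ and $d\ge0$ put
\begin{align*}
p(t)&:=\sup\{h(\mu)-t\lambda(\mu):\mu\in\M\}=P(-t\log|Df|),\\
p_d(t)&:=\sup\{h(\mu)-t\lambda(\mu):\mu\in\M,\ h(\mu)>d\lambda(\mu)\},\\
p_d^*(\lambda)&:=\inf_{t\in\R}\big(p_d(t)+t\lambda\big),
\end{align*}
with $\sup\emptyset=-\infty$. The function $p_0$, which ignores measures of zero entropy, is a version of the \emph{hidden pressure} of \cite{MS,GPRR}. We also set
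\[
\lambda_m:=\inf_{\mu\in\M}\lambda(\mu),\qquad t_0:=\sup\{h(\mu)/\lambda(\mu):\mu\in\M,\ h(\mu)>0\}.
\]

Call $y$ a \emph{regular preimage} of $x$ if $f^n(y)=x$ and $Df^n(y)\ne0$ for some $n\ge1$. A point is \emph{exceptional} if its regular preimages are not dense, and $f$ is \emph{exceptional} if the support of some $\mu\in\M$ consists of exceptional points. The standard example is $4x(1-x)$, with the Dirac mass at $0$. Since full backward orbits are dense (Section~\ref{ssec:exact}), exceptional points lie on critical orbits. Hence a map with finitely many critical points, none of them preperiodic, is not exceptional.

\begin{maintheorem}\label{thm:A}
Let $f\in\G$. Then for every $\lambda>0$,
\[
\dim_HJ(\lambda)=\dim_PJ(\lambda)=\max\Big\{0,\ \frac1\lambda\inf_{t\in\R}\big(p_0(t)+t\lambda\big)\Big\}.
\]
We have $p_0=p$ on $[0,\infty)$, and on all of $\R$ if $f$ is not exceptional. If $\lambda_m=0$ then $L(0)\ge t_0=\lim_{\lambda\downarrow0}L(\lambda)$.
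\end{maintheorem}

Building on work of Todd \cite{T}, Iommi and Todd \cite{IT} obtained the formula for $\dim_HJ(\lambda)$, outside an excluded set of exponents, for transitive maps with negative Schwarzian derivative, non-flat critical points, no critical relations and an absolutely continuous invariant probability with density in some $L^p$, $p>1$. Those maps are non-exceptional members of $\G$. The closest result to ours is due to Gelfert, Przytycki and Rams \cite[Theorem 1]{GPR}. They proved the formula for $\dim_HJ(\lambda)$ at all positive exponents, and the bound on $L(0)$, for non-exceptional $C^2$ maps with a Koebe-type distortion property and finitely many critical points, all non-flat of order at least $2$. They also treat invariant Cantor sets and points without an exponent, which we do not consider. Hofbauer \cite{H} deals with general piecewise monotone maps, but without singularities of $\log|Df|$. For exceptional rational maps the formula with hidden pressure is in \cite{GPRR}.

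Our method also covers maps of finite smoothness with arbitrary critical set. Let $R(f):=\lim_n\frac1n\log\|Df^n\|_\infty$.

\begin{maintheorem}\label{thm:B}
Let $f:I\to I$ be transitive and $C^r$, for a real number $r>1$. Then for every $\lambda>0$,
\[
p^*_{1/r}(\lambda)\le\lambda\dim_HJ(\lambda)\le\lambda\dim_PJ(\lambda)\le\max\big\{p^*_{1/r}(\lambda),\,R(f)/r\big\}.
\]
\end{maintheorem}

One might hope that Theorem~\ref{thm:A} holds for all transitive $C^1$ maps and extends to $\lambda=0$ by continuity. The next theorem shows that each of our restrictions is necessary. By a \emph{unimodal} map we mean one with exactly one critical point.

\begin{maintheorem}\label{thm:C}\leavevmode
\begin{enumerate}[a)]
\item Let $\omega$ be an increasing concave modulus of continuity such that $\omega(\delta)/\delta^\alpha\to\infty$ as $\delta\to0$, for every $\alpha>0$. There is a transitive $C^1$ unimodal map, whose derivative has modulus of continuity $O(\omega)$, such that $L(\lambda)>0$ for some $\lambda\in(0,\lambda_m)$.
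\item Let $1<r<\infty$ and $0\le\theta<1/r$. There is a transitive piecewise monotone $C^r$ map such that $J(\lambda)\ne\emptyset$ for exactly two real numbers $\lambda$, and $\lambda L(\lambda)>\theta R(f)$ for both of them.
\item Let $s>0$. There is a transitive $C^\infty$ unimodal map such that $L(\lambda)\le s$ for all $\lambda>0$, while $J(0)$ has positive Lebesgue measure.
\end{enumerate}
\end{maintheorem}

In a) the transforms of both $p$ and $p_0$ equal $-\infty$ at $\lambda$. By b), the definition of $\G$ cannot be relaxed to any finite smoothness. Moreover the constant $1/r$ in the threshold $R(f)/r$ cannot be lowered, whichever concave function replaces $p^*_{1/r}$. We do not determine $L(0)$ in general. Theorem~\ref{thm:A} gives $L(0)=1$ when $\lambda_m=0$ and $t_0=1$, and c) shows that $L(0)$ can exceed $t_0$.

Both bounds on the dimension are proved using horseshoes. The difficulty lies in closing up an orbit segment without losing control of its derivative. For non-flat critical points this is the role of the Uniform Scale Lemma of Chung, Rivera-Letelier and Takahasi \cite{CRT}. Arima \cite{A} used their ideas, together with horseshoes over a common base, to study Birkhoff spectra of continuous functions for the same maps. We follow that general scheme. The new ingredient is Proposition~\ref{prop:return}: an interval which covers $I$ quickly also reaches a horseshoe of almost maximal dimension quickly and with expansion, since otherwise there would be a measure of dimension greater than $t_0$. It is similar in spirit to the dynamical Sard theorem of Buzzi, Crovisier and Sarig \cite{BCS}, with maximality of dimension in place of high smoothness.

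\emph{The structure of the paper.} Sections~\ref{sec:dim} and \ref{sec:erg} collect tools from dimension theory and ergodic theory. Section~\ref{sec:return} contains the closing argument. Theorems~\ref{thm:A} and \ref{thm:B} are proved in Section~\ref{sec:spec}, and Theorem~\ref{thm:C} in Section~\ref{sec:ex}.

\section{Preliminaries: dimension theory}\label{sec:dim}

We refer to \cite{F} for the Hausdorff dimension $\dim_H$ and the upper box dimension $\ubox$. The packing dimension of $E\subset I$ is
\[
\dim_PE=\inf\Big\{\sup_i\ubox E_i:E\subset\bigcup_{i=1}^\infty E_i\Big\},
\]
and $\dim_HE\le\dim_PE$. Our lower bounds use the following form of the mass distribution principle.

\begin{lema}\label{lem:mass}
Let $Z\subset\R$ and let $\pi:Z\to\prod_{i\ge1}\{1,\dots,M_i\}$ be onto. Suppose that points whose images differ in one of the first $i$ coordinates are at distance at least $r_i$, where $r_i\downarrow0$ and $\log r_{i+1}/\log r_i\to1$. Then
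\[
\dim_HZ\ge\liminf_{i\to\infty}\frac{\log(M_1\cdots M_i)}{-\log r_i}.
\]
\end{lema}

\begin{proof}
Let $s>0$ be smaller than the right hand side. If $U$ is an interval with $r_{i+1}\le|U|<r_i$, then $\pi(U\cap Z)$ lies in a cylinder of length $i$. For large $i$ its uniform product measure is $(M_1\cdots M_i)^{-1}\le r_{i+1}^s\le|U|^s$. So $\sum|U|^s\ge1$ for every sufficiently fine cover of $Z$.
\end{proof}

\section{Preliminaries: ergodic theory and horseshoes}\label{sec:erg}

Until the end of Section~\ref{sec:spec}, $f$ is transitive and $C^{1+}$. Fix $K\ge2$ and $\alpha\in(0,1]$ such that $|Df|\le K$ and $|Df(x)-Df(y)|\le K|x-y|^\alpha$. The chain rule gives
\begin{equation}\label{eq:holder}
|Df^m(x)-Df^m(y)|\le mK^{2m}|x-y|^\alpha\le K^{3m}|x-y|^\alpha.
\end{equation}
For $i\le n\le j$ we have $K^{i-j}|Df^j|\le|Df^n|\le K^{j-i}|Df^i|$. Therefore, for integers $\tau_i\uparrow\infty$,
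\begin{equation}\label{eq:interp}
\tau_{i+1}/\tau_i\to1\ \text{ and }\ \tau_i^{-1}\log|Df^{\tau_i}(x)|\to\lambda\quad\Longrightarrow\quad x\in J(\lambda).
\end{equation}

We use two classical facts about $\mu\in\M$. Ruelle's inequality \cite{R} states that $h(\mu)\le\max\{0,\lambda(\mu)\}$. The Brin--Katok formula \cite{BK} states that for $\mu$-almost every $x$,
\[
\lim_{\eta\to0}\liminf_{n\to\infty}-\tfrac1n\log\mu(B_n(x,\eta))=h(\mu),
\]
where $B_n(x,\eta)=\{y:|f^j(x)-f^j(y)|\le\eta\text{ for }0\le j<n\}$.

\subsection{Reduction to exact maps}\label{ssec:exact}
The map $f$ is \emph{exact} if every non-degenerate interval is mapped onto $I$ by some iterate. In that case, for each $\eta>0$ there is $N(\eta)$ such that $f^{N(\eta)}(V)=I$ for all intervals $V$ with $|V|\ge\eta$.

By \cite[Theorem 2.19]{Ru}, either $f$ is mixing, or it exchanges two intervals $I_0=[0,c]$ and $I_1=[c,1]$ and the maps $g_i=f^2|_{I_i}$ are mixing. A mixing $C^1$ map is exact (see \cite[Proposition 2.34]{Ru}). Indeed, the iterates of an interval eventually cover any compact subset of $(0,1)$, so exactness can only fail if an endpoint, say $0$, has no iterated preimage in $(0,1)$. Then $f^{-2}(0)=\{0\}$. As $0$ is not attracting, $f^2$ is increasing near $0$, and mixing forces $f^2(x)>x$ for small $x>0$. But then $[\delta,1]$ is $f^2$-invariant for small $\delta$, which is impossible.

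In the non-mixing case, $J(\lambda)$ is the union of the level sets of $g_0$ and $g_1$ at $2\lambda$, and $R(g_i)\le2R(f)$. For either $i$, the map $\nu\mapsto(\nu+f_*\nu)/2$ sends the ergodic measures of $g_i$ onto $\M$ and halves entropies and exponents, so $g_i$ has pressure functions $2p$ and $2p_d$. Moreover, a point of $I_i$ which is non-exceptional for $f$ is non-exceptional for $g_i$: this follows from parity if the point is not $c$, and from $Df(c)\ne0$ if it is. Thus if the support of $\mu\in\M$ contains a non-exceptional point, the same holds for the corresponding measure of $g_0$ or of $g_1$. Non-exceptionality will only be used one measure at a time. So it suffices to treat exact maps, and \emph{we assume that $f$ is exact until the end of Section~\ref{sec:spec}.}

\subsection{Horseshoes}
A \emph{branch} is a surjection $f^n:W\to Y$ between non-degenerate compact subintervals of $I$ such that $Df^n\ne0$ on $W$. Two branches with the same $n$ and $Y$ have equal or disjoint domains, since $f^n$ is injective on the union of two domains which meet.

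A \emph{horseshoe} with base $Y$, time $n$ and size $M\ge1$ is a family of $M$ distinct branches $f^n:W\to Y$ with $W\subset Y$. Its \emph{bounds} $a\le b$ are the minimum and maximum of $\log|Df^n|$ over the domains. Horseshoes with a common base can be composed: times add and sizes multiply. The $M^N$ domains of the $N$-th power are the \emph{$N$-cylinders}, and each has length at most $e^{-aN}$. The \emph{limit set} consists of the points lying in an $N$-cylinder for every $N$. If $M\ge2$, it has Hausdorff dimension at least $(\log M)/b$ by Lemma~\ref{lem:mass}.

In the next lemma, a standard estimate from Pesin theory, $f$ is extended to $\R$ with constant derivative on each side of $I$. Whenever the interval $W$ lies in $I$, it is the domain of a branch of the original map.

\begin{lema}\label{lem:dist}
For each $\lambda>0$ there is $c>0$ with the following property. Let $0\le\eps\le\alpha\lambda/6$ and $A\ge0$, and suppose that
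\[
\big|\log|Df^j(f^{n-j}(x))|-j\lambda\big|\le\eps j+A\qquad(0\le j\le n).
\]
Put $\rho=ce^{-3A/\alpha}$. Then $f^n$ maps some interval $W\ni x$ diffeomorphically onto $[f^n(x)-\rho,f^n(x)+\rho]$, and $\frac12\le|Df^n(y)/Df^n(x)|\le2$ for $y\in W$.
\end{lema}

\begin{proof}
Let $x_j=f^{n-j}(x)$ and $r_j=2\rho/|Df^j(x_j)|\le2\rho e^{A-(\lambda-\eps)j}$. For $1\le j\le n$ we have $|Df(x_j)|\ge e^{-2\eps j-2A}$. So if $|y-x_j|\le r_j$, then
\[
|Df(y)/Df(x_j)-1|\le Kr_j^\alpha e^{2\eps j+2A}\le K(2c)^\alpha e^{-\alpha\lambda j/2}=:\theta_j.
\]
Choose $c$ so that $\sum_{j\ge1}\theta_j\le\frac12$. Then $\prod(1-\theta_j)\ge\frac12$ and $\prod(1+\theta_j)\le2$. By induction on $j$, the interval $[x_0-\rho,x_0+\rho]$ has a diffeomorphic pull-back by $f^j$ at $x_j$, lying within distance $\rho|Df^j(x_j)|^{-1}\prod_{i\le j}(1-\theta_i)^{-1}\le r_j$ of $x_j$. The two products bound the distortion.
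\end{proof}

\begin{rem}
A similar estimate shows that $J(\lambda)=\emptyset$ for real $\lambda<0$. If $x\in J(\lambda)$, then $r_j=2\rho|Df^j(x)|$ decays exponentially, while $\frac1j\log|Df(f^j(x))|\to0$. For small $\rho$ we thus have $\sum_jKr_j^\alpha/|Df(f^j(x))|\le\frac12$. By induction, $f^j$ maps the $\rho$-neighbourhood of $x$ into the $r_j$-neighbourhood of $f^j(x)$, which contradicts exactness.
\end{rem}

\begin{lema}\label{lem:meas}
Let $Z$ be the union of $M\ge2$ disjoint compact intervals, the image of each of which under $f^n$ contains $Z$. Then some $\mu\in\M$ satisfies
\[
nh(\mu)\ge\log M\quad\text{and}\quad\inf_Z\log|Df^n|\le n\lambda(\mu)\le\sup_Z\log|Df^n|.
\]
\end{lema}

\begin{proof}
The map $f^n$ on the compact set $\bigcap_{j\ge0}f^{-jn}(Z)$ factors continuously onto the full shift on $M$ symbols. Lift the uniform Bernoulli measure to an ergodic $f^n$-invariant measure $\nu$, and take $\mu=\frac1n\sum_{j<n}f^j_*\nu$.
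\end{proof}

In particular there are measures of positive entropy, and $0<t_0\le1$. The converse of Lemma~\ref{lem:meas} goes back to Katok \cite{K}; see \cite[Lemma 2.2]{CRT} for finite critical sets. We include the proof since our critical set is arbitrary.

\begin{lema}\label{lem:katok}
Let $\mu\in\M$ with $\lambda(\mu)>0$, let $O\subset(0,1)$ be open with $\mu(O)>0$, and let $\eps>0$. There is a horseshoe with base in $O$ such that $\log M\ge n(h(\mu)-\eps)$, and both $a/n$ and $b/n$ are within $\eps$ of $\lambda(\mu)$.
\end{lema}

\begin{proof}
Write $h=h(\mu)$, $\lambda=\lambda(\mu)$ and $\eps'=\min\{\eps/2,\alpha\lambda/6\}$. Let $\hat\mu$ be the natural extension of $\mu$, which is ergodic for the shift $\sigma$ on two-sided orbits $(x_j)$. By the Birkhoff and Brin--Katok theorems, there are $\eta,A>0$ and a set $G$ with $\hat\mu(G)>0$ on which $x_0\in O$ and, for all $j\ge0$,
\[
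\big|\log|Df^j(x_{-j})|-j\lambda\big|\le\eps'j+A,\qquad\mu(B_j(x_0,\eta))\le e^{A-j(h-\eps')}.
\]
Let $\rho$ be given by Lemma~\ref{lem:dist}. After shrinking $G$, there is a compact interval $Y\subset O$ with $|Y|\le\rho$ whose middle half contains $x_0$ for all orbits in $G$.

By ergodicity, $G_n=G\cap\sigma^{-n}G$ has measure at least $\hat\mu(G)^2/2$ for infinitely many $n$. Take such an $n$ large. For each orbit in $G_n$, Lemma~\ref{lem:dist} gives an interval $W\ni x_0$ mapped diffeomorphically onto $Y$ by $f^n$, with $|\log|Df^n|-n\lambda|\le\eps'n+A+\log2$ on $W$. Then $|W|<|Y|/4$, so $W\subset Y$. These intervals form a horseshoe, of size $M$ say.

Each $f^j$ with $j<n$ is monotone on $W$. So $W$ can be cut into at most $1+n\lceil1/\eta\rceil$ pieces whose images under these maps have length at most $\eta$. A piece containing one of the points $x_0$ lies in $B_n(x_0,\eta)$. Hence $\hat\mu(G)^2/2\le M(1+n\lceil1/\eta\rceil)e^{A-n(h-\eps')}$, which gives the bound on $M$.
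\end{proof}

The proof of the next lemma uses the argument for Blokh's specification theorem, see \cite[Theorem 3.4]{Ru}.

\begin{lema}\label{lem:blokh}
If $\mu\in\M$ and $\gamma>\lambda(\mu)$, then some $\nu\in\M$ satisfies $0<h(\nu)\le\lambda(\nu)<\gamma$. In particular $\lambda(\mu)\ge0$.
\end{lema}

\begin{proof}
Choose a continuous $\psi\ge\log|Df|$ and $\eps>0$ with $\int\psi\,d\mu+\eps<\gamma$. Choose $\eta\in(0,\frac12)$ so that $\psi$ varies by at most $\eps$ over distance $\eta$, and a point $x$ at which the Birkhoff averages of $\psi$ tend to $\int\psi\,d\mu$. Let
\[
V_0=I\cap[x-\eta,x+\eta],\qquad V_j=f(V_{j-1})\cap[f^j(x)-\eta,f^j(x)+\eta].
\]
For each $j\ge1$, either $V_j=f(V_{j-1})$ or $|V_j|\ge\eta$. So $V_n$ is an iterate of an interval of length at least $\eta$, and $f^{N(\eta)}(V_n)=I$. Pulling back, we find an interval $V$ with $f^n(V)=V_n$ and $f^j(V)\subset V_j$ for $j\le n$. It contains two disjoint compact intervals which $f^{n+N(\eta)}$ maps onto $[0,\frac13]$ and $[\frac23,1]$. For $n'=n+N(\eta)+N(\frac13)$, both are mapped onto $I$ by $f^{n'}$, and on them $\log|Df^{n'}|\le n(\int\psi\,d\mu+\eps)+o(n)$. Now take $n$ large and apply Lemma~\ref{lem:meas} and Ruelle's inequality.
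\end{proof}

\subsection{Critical values and folding}
Beyond the $C^{1+}$ condition, regularity enters our proof only through the two numbers $d(f):=\ubox f(\crit)$ and
\[
v(f):=\limsup_{m\to\infty}\frac1m\log\sup\Big\{1+\int_V|Df^m|:V\subset I\text{ an interval},\ f^m(V)\ne I\Big\}.
\]
The bounds for $C^r$ maps below are one-dimensional cases of theorems of Yomdin \cite{Y1,Y2}. We give a direct proof.

\begin{lema}\label{lem:dv}
If $f$ is $C^r$ with $1<r<\infty$, then $d(f)\le1/r$ and $v(f)\le R(f)/r$. If $f\in\G$, then $d(f)=v(f)=0$.
\end{lema}

\begin{proof}
Let $g=f^k$. For an interval $V$, let $\mathcal L(V)$ be the set of components of $\{Dg\ne0\}\cap\operatorname{int}V$. Suppose that for some $\sigma\in[0,1)$, $B\ge1$ and $\eta>0$,
\begin{equation}\label{eq:laps}
\sum_{W\in\mathcal L(V)}|g(W)|^\sigma\le B|V|^\sigma\quad\text{whenever }0<|V|<\eta.
\end{equation}
Since $\int_V|Dg^i|=\sum_{W\in\mathcal L(V)}\int_{g(W)}|Dg^{i-1}|$, induction gives $\int_V|Dg^i|\le B^i|V|^\sigma$ provided $|g^j(V)|<\eta$ for all $j<i$. If $f^m(V)\ne I$, then $|f^j(V)|<\eta$ for all $j\le m-N(\eta)$. Hence \eqref{eq:laps} implies $v(f)\le\frac1k\log B$.

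If $\crit$ is finite, then $d(f)=0$ and $g$ has finitely many critical points. So \eqref{eq:laps} holds with $\sigma=0$, $B=2$ and $\eta$ small. Letting $k\to\infty$ gives $v(f)=0$.

Now let $f$ be $C^r$ and put $u=\lceil r\rceil-1$. If a compact interval $T$ contains $u$ critical points of $g$, then by Rolle's theorem each of $Dg,\dots,D^ug$ vanishes in $T$. As $D^ug$ is $(r-u)$-H\"older, $|g(T)|\le C_g|T|^r$ for a constant $C_g$. Taking $g=f$ and cutting $I$ into $N$ equal intervals, we cover $f(\crit)$ by $uN$ intervals of length $C_fN^{-r}$. So $d(f)\le1/r$.

Next split any finite subfamily of $\mathcal L(V)$ into groups of $u+1$ consecutive members, leaving at most $u$ members over. The convex hull of each group contains $u$ critical points of $g$, and these hulls have disjoint interiors. Therefore
\[
\sum_{W\in\mathcal L(V)}|g(W)|^{1/r}\le u(\|Dg\|_\infty|V|)^{1/r}+(u+1)C_g^{1/r}|V|.
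\]
So \eqref{eq:laps} holds with $\sigma=1/r$, $B=u\|Df^k\|_\infty^{1/r}+1$ and $\eta$ small. Letting $k\to\infty$ gives $v(f)\le R(f)/r$. For $C^\infty$ maps, let $r\to\infty$.
\end{proof}

\section{Returning to the large scale}\label{sec:return}

The following proposition turns a topological covering into an expanding branch, at the cost of a constant factor in time. It holds for every exact $C^{1+}$ map, whatever its critical set.

\begin{prop}\label{prop:return}
There are a compact interval $X\subset(0,1)$ and a constant $C$ with the following property. If $V\subset I$ is a compact interval and $f^m(V)=I$ with $m\ge1$, then there is a branch $f^k:V'\to X$ such that $V'\subset V$, $k\le Cm$, and $|Df^k|\ge1$ on $V'$.
\end{prop}

\begin{proof}
Let $\kappa=\alpha/4$ and choose $\mu\in\M$ with $h(\mu)>(1-\kappa)t_0\lambda(\mu)>0$. By Lemma~\ref{lem:katok} there is a horseshoe with base $X\subset(0,1)$, time $n$, size $M$ and bounds $0<a\le b$ such that
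\[
\log M>t_0(b-\kappa a).
\]
Fix $q\ge1$ with $f^q(\operatorname{int}X)=I$, and an integer $N_0$ with
\begin{equation}\label{eq:N0}
N_0\big(\log M-t_0(b-\kappa a)\big)>t_0q\log K,\qquad N_0a\ge10\alpha^{-1}\log K.
\end{equation}
Given $V$ and $m$, put $N=N_0m$. For each $N$-cylinder $Y$ choose a compact interval $V_Y\subset V$ with $f^m(V_Y)=Y$. These $M^N$ intervals are disjoint, and $f^{m+nN+q}$ maps each of them onto $I$.

Suppose that $|Df^m|\le e^{-\kappa aN}$ on every $V_Y$. Then Lemma~\ref{lem:meas} and the definition of $t_0$ give
\[
N\log M\le t_0\big(-\kappa aN+bN+q\log K\big),
\]
contrary to \eqref{eq:N0}. So there are $Y$ and $y\in V_Y$ such that $\Delta:=|Df^m(y)|>e^{-\kappa aN}$.

By \eqref{eq:holder}, $|Df^m|\ge\Delta/2$ within distance $\delta:=(\Delta K^{-3m}/2)^{1/\alpha}$ of $y$. Note that $\kappa(1+1/\alpha)\le\frac12$. If $V_Y$ contained a point at distance $\delta$ from $y$, then \eqref{eq:N0} would give
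\[
|Y|\ge\delta\Delta/2=(\Delta/2)^{1+1/\alpha}K^{-3m/\alpha}>e^{-aN/2}K^{-5m/\alpha}\ge e^{-aN},
\]
which is false. Hence $|Df^m|\ge\Delta/2$ on all of $V_Y$. It follows that $f^{m+nN}:V_Y\to X$ is a branch, with derivative at least $\frac12e^{(1-\kappa)aN}\ge1$ in modulus. We may take $C=1+nN_0$.
\end{proof}

We fix $X$, $C$ and $q$ as in this proof. Call an interval \emph{reachable} if it is the image of a branch whose domain lies in $X$. Non-degenerate compact subintervals of reachable intervals are reachable, and so are their images under branches. Let
\[
S:=f(\crit)\cup\dots\cup f^q(\crit).
\]
Since $f$ is Lipschitz, $\ubox S\le d(f)$. Each $x\in I\setminus S$ has a regular preimage in $\operatorname{int}X$, and therefore lies in the interior of a reachable interval.

\section{The Lyapunov spectrum}\label{sec:spec}

Theorems~\ref{thm:A} and \ref{thm:B} will be deduced from the following result.

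\begin{teo}\label{thm:detail}
Let $f$ be exact and $C^{1+}$, and let $d\ge d(f)$. Then for every $\lambda>0$,
\[
p_d^*(\lambda)\le\lambda\dim_HJ(\lambda)\le\lambda\dim_PJ(\lambda)\le\max\{p_d^*(\lambda),\,d\lambda,\,v(f)\}.
\]
\end{teo}

We say that $(\lambda,h)\in\R^2$ is \emph{attainable} if for every $\eps>0$ there is a horseshoe with base $X$ such that $\log M\ge n(h-\eps)$, and both $a/n$ and $b/n$ are within $\eps$ of $\lambda$.

\begin{lema}\label{lem:attain}
The set of attainable pairs is closed and convex. It contains $(\lambda(\mu),h(\mu))$ for each $\mu\in\M$ such that either
\begin{enumerate}[a)]
\item $h(\mu)>d(f)\lambda(\mu)$; or
\item $\lambda(\mu)>0$ and the support of $\mu$ contains a non-exceptional point.
\end{enumerate}
\end{lema}

\begin{proof}
The set is closed by definition. Given horseshoes with times $n$ and $n'$, compose the $n'$-th power of the first with the $n$-th power of the second. This shows that midpoints of attainable pairs are attainable, and convexity follows.

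We claim that in both cases the horseshoe of Lemma~\ref{lem:katok} can be taken to have a reachable base $Y$. In case a), take $O=(0,1)$ and $\eps$ so small that $a>0$ and $\log M>d(f)b$. The limit set has dimension greater than $d(f)$, so it contains a point outside $S$. A sufficiently small cylinder containing this point is reachable, and hence so is $Y$. In case b), the non-exceptional point has a regular preimage in $\operatorname{int}X$. It therefore lies in the interior of a reachable interval, and we take this interior as $O$.

Now compose, in this order, a branch from a subinterval of $X$ onto $Y$, the $N$-th power of the horseshoe, and a branch from a subinterval of $Y$ onto $X$, which exists by Proposition~\ref{prop:return}. The result is a horseshoe with base $X$ and size $M^N$. Its time is $Nn+O(1)$, and its bounds lie between $Na-O(1)$ and $Nb+O(1)$. Let $N\to\infty$ and then $\eps\to0$.
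\end{proof}

\begin{lema}\label{lem:moran}
Let $\lambda\ge0$. Suppose that there are horseshoes with base $X$, times $n_k$, sizes $M_k\ge2$ and bounds $a_k,b_k$, such that $a_k/n_k\to\lambda$ and $b_k/n_k\to\lambda$. Then $L(\lambda)\ge\liminf_k(\log M_k)/b_k$. In particular $L(\lambda)\ge h/\lambda$ if $(\lambda,h)$ is attainable and $\lambda,h>0$.
\end{lema}

\begin{proof}
Note that $b_k\ge\log M_k\ge\log2$. Let $\gamma_k$ be the least distance between two domains of the $k$-th horseshoe. Choose a non-decreasing sequence $k(i)\to\infty$ growing so slowly that
\[
\max_{k\le k(i)}\big(n_k+b_k+|\log\gamma_k|\big)=o(i).
\]
Put $\tau_i=\sum_{j\le i}n_{k(j)}$ and $B_i=\sum_{j\le i}b_{k(j)}$. Let $Z$ be the set of $x$ such that $f^{\tau_{i-1}}(x)$ lies in a domain of the $k(i)$-th horseshoe for every $i\ge1$. By \eqref{eq:interp}, $Z\subset J(\lambda)$. Every itinerary occurs, and points whose itineraries differ within $i$ steps are at distance at least $r_i=e^{-B_i}\min_{k\le k(i)}\gamma_k$. Since $-\log r_i\sim B_i\sim B_{i+1}$, Lemma~\ref{lem:mass} gives the result.
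\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detail}, the lower bound]
We may assume that $p_d^*(\lambda)>0$. Let $\Gamma$ be the closed convex hull of the bounded set $\{(\lambda(\mu),h(\mu)):\mu\in\M,\ h(\mu)>d\lambda(\mu)\}$. By Legendre--Fenchel duality, $p_d^*(\lambda)=\max\{h:(\lambda,h)\in\Gamma\}$. Every point of $\Gamma$ is attainable by Lemma~\ref{lem:attain}, so Lemma~\ref{lem:moran} gives $\lambda L(\lambda)\ge p_d^*(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detail}, the upper bound]
Suppose that $\max\{d,v(f)/\lambda\}<s<\dim_PJ(\lambda)$. We will find measures $\mu_\ell\in\M$ such that
\begin{equation}\label{eq:goal}
\lim_{\ell\to\infty}\lambda(\mu_\ell)=\lambda,\qquad\liminf_{\ell\to\infty}h(\mu_\ell)\ge s\lambda.
\end{equation}
As $s>d$, this implies $p_d(t)\ge s\lambda-t\lambda$ for all $t$. Thus $p_d^*(\lambda)\ge s\lambda$, which proves the bound.

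Fix $v$ with $v(f)<v<s\lambda$ and a large integer $\ell>1/\lambda$. Put $\eps=\alpha/(100\ell^2)$.

\emph{Step 1: a uniform subset.} The set $J(\lambda)\setminus S$ is a countable union of sets $E$ with two properties. First, $\overline E$ lies in the interior of a reachable interval $U$. Second, for some $A_0$,
\[
\big|\log|Df^j(x)|-j\lambda\big|\le\eps j+A_0\qquad(x\in E,\ j\ge0).
\]
Since $\ubox S<s$, one of these sets has $\ubox E>s$. So there are arbitrarily large $m$ such that, with $n=\ell m$, at least $e^{s\lambda n}$ intervals of length $e^{-\lambda n}$ are needed to cover $E$. We take such an $m$, large in terms of all previous choices. Then $A_0\le\eps n$, so for $x\in E$ and $i,j\ge0$ with $i+j\le n$,
\begin{equation}\label{eq:segments}
\big|\log|Df^j(f^i(x))|-j\lambda\big|\le A:=4\eps n=\frac{\alpha m}{25\ell}.
\end{equation}
Hence Lemma~\ref{lem:dist} applies to every segment of $x,f(x),\dots,f^n(x)$, with $\rho=ce^{-3m/(25\ell)}$. Let $N=\lceil e^{m/(4\ell)}\rceil$. As $m$ is large,
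\[
2/N\le\rho,\qquad N^{2\ell+1}\le e^m,\qquad 4e^A/N<\dist(E,\partial U),\qquad 2e^{A-\lambda m}\le1/4.
\]

\emph{Step 2: counting branches.} Consider $N$ compact intervals of length $2/N$ whose middle halves tile $I$. To each $x\in E$ assign a sequence $Q_0,\dots,Q_\ell$ of them such that $f^{im}(x)$ lies in the middle half of $Q_i$. There are at most $N^{\ell+1}$ sequences. We can therefore fix one for which the corresponding set $E'\subset E$ cannot be covered by fewer than $N^{-\ell-1}e^{s\lambda n}$ intervals of length $e^{-\lambda n}$.

For $x\in E'$, Lemma~\ref{lem:dist} gives an interval $W_i(x)\ni x$ mapped diffeomorphically onto $Q_i$ by $f^{im}$, with
\[
|W_i(x)|\le(4e^A/N)e^{-\lambda im}.
\]
Thus $W_i(x)\subset U$, and consequently $Q_i\subset I$. Let $M_i$ be the number of distinct intervals $W_i(x)$ with $x\in E'$. Then $M_0=1$ and $M_\ell\ge N^{-\ell-1}e^{s\lambda n}$.

For $i<\ell$, the same lemma gives a pull-back $P_i(x)\ni f^{im}(x)$ of $Q_{i+1}$ by $f^m$. Its length is at most $2e^{A-\lambda m}|Q_{i+1}|\le|Q_i|/4$, so $P_i(x)\subset Q_i$. Hence $W_{i+1}(x)$ is determined by $W_i(x)$ and $P_i(x)$. Distinct intervals $P_i(x)$ are disjoint, and each contributes $2/N$ to $\int_{Q_i}|Df^m|$. Call $i$ \emph{slow} if $f^m(Q_i)\ne I$. As $m$ is large and $v>v(f)$,
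\begin{equation}\label{eq:growth}
M_{i+1}\le K^mM_i\ \text{ always},\qquad M_{i+1}\le Ne^{vm}M_i\ \text{ if $i$ is slow}.
\end{equation}

\emph{Step 3: the last return to the large scale.} Let $j\in\{0,\dots,\ell\}$ be minimal such that all $i$ with $j\le i<\ell$ are slow. By \eqref{eq:growth} and $N^{2\ell+1}\le e^m$,
\[
j\log K\ge\frac1m\log M_j\ge s\lambda\ell-v(\ell-j)-1\ge\max\{(s\lambda-v)\ell,\ s\lambda j\}-1.
\]
So $j\to\infty$ as $\ell\to\infty$, and we may assume that $j\ge2$. By minimality $f^m(Q_{j-1})=I$, and by \eqref{eq:growth},
\[
\log M_{j-1}\ge m(s\lambda j-1-\log K).
\]

\emph{Step 4: closing up.} Apply Proposition~\ref{prop:return} to $Q_{j-1}$, and compose the resulting branch with a fixed branch from a subinterval of $X$ onto $U$. As $m$ is large, we obtain a branch $f^k:V'\to U$ with $V'\subset Q_{j-1}$, $k\le(C+1)m$ and $e^{-m}\le|Df^k|\le K^{(C+1)m}$ on $V'$.

Pulling $V'$ back to the intervals $W_{j-1}(x)\subset U$ yields a horseshoe with base $U$, size $M_{j-1}$ and time $\tau=(j-1)m+k$. By \eqref{eq:segments} and Lemma~\ref{lem:dist},
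\[
\tau=m(j+O(1))\quad\text{and}\quad\log|Df^\tau|=m(\lambda j+O(1))
\]
on its domains, where the implied constants depend only on $C$, $K$ and $\lambda$. Lemma~\ref{lem:meas} now gives $\mu_\ell\in\M$ with $\lambda(\mu_\ell)=\lambda+O(1/j)$ and $h(\mu_\ell)\ge s\lambda-O(1/j)$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Apply Theorem~\ref{thm:detail} with $d=1/r$, using Lemma~\ref{lem:dv}. If $\lambda\le R(f)$ then $d\lambda\le R(f)/r$, and otherwise $J(\lambda)=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Lemma~\ref{lem:dv}, the formula is Theorem~\ref{thm:detail} with $d=0$.

To show that $p_0(t)=p(t)$, we must check that $p_0(t)\ge-t\lambda(\mu)$ for each $\mu\in\M$ of zero entropy. If $t\ge0$ or $\lambda(\mu)=0$, this follows from Lemma~\ref{lem:blokh}. Suppose that $\lambda(\mu)>0$ and that the support of $\mu$ contains a non-exceptional point. By Lemma~\ref{lem:attain}, $(\lambda(\mu),0)$ is attainable, and by convexity it is a limit of attainable pairs $(\lambda,h)$ with $h>0$. For each such pair Lemma~\ref{lem:meas} gives $p_0(t)\ge h-t\lambda$ for all $t$, and we pass to the limit.

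Finally let $\lambda_m=0$. By Lemmas~\ref{lem:blokh} and \ref{lem:attain}, $(0,0)$ is attainable. Hence so is $(\theta\lambda(\mu),\theta h(\mu))$, for all $\theta\in(0,1]$ and all $\mu\in\M$ of positive entropy. Lemma~\ref{lem:moran} gives $L(\lambda)\ge h(\mu)/\lambda(\mu)$ for $0<\lambda\le\lambda(\mu)$. It gives the same bound for $\lambda=0$ if we use the horseshoes corresponding to $\theta=1/k$ and $\eps=1/k^2$. On the other hand $p_0(t_0)\le0$, so $L(\lambda)\le t_0$ for every $\lambda>0$.
\end{proof}

\section{Sharpness of the hypotheses}\label{sec:ex}

In this section $c$ and $C$ denote positive constants which may change from line to line. Let $T_0(x)=|2x-1|$ and $B=[\frac14,\frac34]$. Two of our examples use maps $T=\phi^{-1}\circ T_0$, where $\phi$ is an increasing homeomorphism of $I$ equal to the identity on $[\frac12,1]$. Such a map sends $\partial B$ to $\frac12$, and $\frac12\mapsto0\mapsto1\mapsto1$. Every orbit which does not land on $1$ visits $B$ infinitely often. Each lap of $T^n$ is mapped onto $I$, so $T$ is exact provided that the iterated preimages of $\frac12$ are dense.

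\subsection{Derivatives which are not H\"older}
We lower the derivative of a Chebyshev map on very thin neighbourhoods of some Cantor sets accumulating at the critical point. Certain transient orbits feel this change much more than recurrent ones do.

\begin{proof}[Proof of Theorem~\ref{thm:C} a)]
\emph{Scales.} We may assume that $\omega\le1$. The function $\Omega(n)=-\log_2\omega(2^{-60n})$ is non-decreasing and $o(n)$. Define
\[
m_1=4,\qquad n_k=m_1+\dots+m_k,\qquad m_{k+1}=\max\{m_k+2,\lceil\Omega(2n_k)\rceil\},
\]
and $w_k=2^{-30n_k}$. By induction, $n_k\ge k^2$ and $m_{k+1}\le2k+5+\Omega(2n_k)$. Hence $m_{k+1}=o(n_k)$. For large $k$ we then have $m_k\ge\Omega(2n_{k-1})\ge\Omega(n_k)$, that is,
\begin{equation}\label{eq:omega}
2^{-m_k}\le\omega(w_k^2).
\end{equation}

\emph{Construction.} The intervals $E_k=2^{-m_k}B$ are disjoint and lie in $(0,\frac1{16})$. The homeomorphism $\phi$ will preserve each $E_k$ and be the identity elsewhere. The maps $\beta_1(z)=(3-z)/4$ and $\beta_2(z)=(1+z)/4$ send $B$ to two subintervals of $B$ at distance $\frac18$, and they are inverse branches of $T^2$. Let $\Gamma_k$ be the set of the $2^{m_k}$ affine maps
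\[
\gamma(z)=2^{-m_k}\big(1-\beta_{i_1}\circ\dots\circ\beta_{i_{m_k}}(z)\big),\qquad i_1,\dots,i_{m_k}\in\{1,2\}.
\]
For $y\in E_k$ and $1\le j\le m_k$ we have $T^j(y)=1-2^jy$. So for $\gamma\in\Gamma_k$ and $z\in B$, the point $\gamma(z)\in E_k$ is mapped to $z$ by $T^{3m_k}$, and its iterates at times $1,\dots,3m_k$ lie in $[\frac18,1]$. The intervals $\gamma(B)$ have total length $2^{-m_k}|E_k|$.

Let $\mathcal K_k$ be the space of non-empty compact subsets of $\bigcup_{\gamma\in\Gamma_k}\gamma([\frac38,\frac58])$, with the Hausdorff metric. Given $Y_k\in\mathcal K_k$, the function $\chi_k=\max\{0,1-\dist(\cdot,Y_k)/w_k\}$ is supported in $\bigcup_{\gamma\in\Gamma_k}\gamma(B)$. Define $\phi$ on $E_k$ by
\[
D\phi=1+2^{m_k/2}\chi_k-\theta_k\dist(\cdot,\partial E_k)/|E_k|,
\]
with $\theta_k$ chosen so that $\phi(E_k)=E_k$. Then $0\le\theta_k\le4\cdot2^{-m_k/2}\le1$. Thus $D\phi\ge\frac12$, and $T$ is $4$-Lipschitz. The formula
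\begin{equation}\label{eq:Yk}
Y_k=\bigcup_{\gamma\in\Gamma_k}\gamma\Big(\frac{1+\phi(Y_{k+1})}2\Big)
\end{equation}
defines a continuous map $\mathcal K_{k+1}\to\mathcal K_k$. An inverse limit of non-empty compact metric spaces is non-empty, so we can choose $(Y_k)$ satisfying \eqref{eq:Yk} for all $k$. This determines $T$, and $T^{3m_k+1}$ maps each set $Y_k\cap\gamma(B)$ onto $Y_{k+1}$. Finally put $H(x)=\sin^2(\pi x/2)$ and $f=H\circ T\circ H^{-1}$. For $x$ not landing on $1$,
\begin{equation}\label{eq:conj}
|Df^n(H(x))|=|DT^n(x)|\frac{DH(T^n(x))}{DH(x)},\qquad|DT^n(x)|=\prod_{j=1}^n\frac2{D\phi(T^j(x))}.
\end{equation}

\emph{Regularity.} Outside $H([\frac{15}{32},\frac{17}{32}])$ we have $f(x)=(2x-1)^2$. On $B$ the map $H$ is a smooth diffeomorphism, and for $x\in B\setminus\{\frac12\}$,
\[
Df(H(x))=2\operatorname{sign}(x-\tfrac12)\,G(T(x))/DH(x),\qquad G:=DH/D\phi.
\]
Set $G(0)=0$. As $T$ is Lipschitz and $\omega$ is concave, it suffices to show that $G$ has modulus $O(\omega)$. Write $G=DH+\sum_kG_k$, with $G_k$ continuous and supported in $E_k$. Since $DH\le C2^{-m_k}$ on $E_k$, we have $|G_k|\le C2^{-m_k}$, and $G_k$ has Lipschitz constant at most $C/w_k$. Its increments over distance $\delta$ are thus at most $C\sqrt\delta\le C\omega(\delta)$ if $\delta\le w_k^2$, and at most $C2^{-m_k}\le C\omega(\delta)$ otherwise, by \eqref{eq:omega}. An increment of $G$ involves at most two of the $G_k$. So $f$ is $C^1$ with the required modulus, and its only critical point is $\frac12$.

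\emph{Transitivity.} Call $j\ge1$ a \emph{visit of level $k$} of $x$ if $\chi_k(T^j(x))>0$, and give this visit the weight $m_k$. At such a visit $\log_2D\phi\le m_k/2+1\le3m_k/4$, while at all other times $D\phi\le1$. So if $\Sigma_n$ is the total weight of the visits up to time $n$, then
\begin{equation}\label{eq:cost}
\log_2|DT^n(x)|\ge n-\tfrac34\Sigma_n.
\end{equation}
Suppose that all iterates of a non-degenerate interval $V\subset(0,1)$ avoid $\frac12$. Then they avoid $\partial B$, so $T^n(V)\subset B$ for infinitely many $n$. A visit of level $k$ is followed by $m_k-2$ iterates outside $B$, and by $m_k$ iterates without visits. Hence $\Sigma_n\le n$ on $V$ for these $n$. This gives $|T^n(V)|\ge2^{n/4}|V|$ infinitely often, which is absurd. So $T$ and $f$ are exact.

\emph{Invariant measures.} At positive times, the orbit of a point of $Y_k$ lies in $[\frac18,1]\cup\bigcup_{i>k}E_i$. This set is at distance at least $2^{-m_k-4}>4^{12n_k}w_k$ from $E_1\cup\dots\cup E_k$. So in the $12n_k$ steps after a visit of level $k$ there is no visit of level at most $k$.

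Let $x$ be typical for an ergodic measure of $T$ other than $\delta_1$, and suppose that it has a visit. Split its visits into maximal runs of strictly increasing level. By Poincar\'e recurrence every run is finite and is followed by another one. A run ending at level $k$ has weight at most $n_k$, and it is followed by at least $12n_k$ steps without visits. Thus $\Sigma_n\le n/12$ just before each new run begins. If there are no visits then $\Sigma_n=0$. In both cases, \eqref{eq:cost} and Birkhoff's theorem show that the $T$-exponent of $x$ is at least $\frac{15}{16}\log2$. By \eqref{eq:conj} and recurrence, it equals the exponent of the corresponding measure of $f$. As $Df(1)=4$, we conclude that $\lambda_m\ge\frac{15}{16}\log2$.

\emph{The level set.} Let $x\in Y_1$ and $\tau_k=3n_k+k$, so that $T^{\tau_k}(x)\in Y_{k+1}$. On $Y_i$ we have $\log_2D\phi=m_i/2+O(1)$ and $\log_2DH=-m_i+O(1)$. By \eqref{eq:conj},
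\[
\log_2|Df^{\tau_k}(H(x))|=3n_k-\tfrac12n_k+o(n_k).
\]
By \eqref{eq:interp}, $H(Y_1)\subset J(\frac56\log2)$. Itineraries map $Y_1$ onto $\prod_k\Gamma_k$. Two points whose itineraries differ within $k$ steps are $\frac18$ apart at some time before $4n_k$, so they are at distance at least $4^{-4n_k}/8$. Lemma~\ref{lem:mass} gives $\dim_HY_1\ge\frac18$. Thus $L(\frac56\log2)\ge\frac18$, although $\frac56\log2<\lambda_m$.
\end{proof}

\subsection{Infinite critical sets in finite smoothness}
We build an analogue of the Chebyshev maps in which a Cantor set plays the role of the exceptional fixed point.

\begin{proof}[Proof of Theorem~\ref{thm:C} b)]
Choose $\gamma>r-1$ and an odd integer $A\ge5$ such that
\begin{equation}\label{eq:Agamma}
\log(A-2)>\theta(1+\gamma)\log A.
\end{equation}
In this proof $T$ is the continuous map with $A$ full affine laps of slope $\pm A$ which fixes $0$ and $1$. Let $\Lambda$ be the Cantor set of points whose orbits stay in $[1/A,1-1/A]$, and let $Z=\Lambda\cup\{0,1\}$. The set $Z$ contains no turning point, and it has a neighbourhood $O$ such that every orbit contained in $O$ lies in $Z$. Take a $C^\infty$ function $\chi:I\to[0,1]$ supported in $O$ and equal to $1$ near $Z$. Define
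\[
u_n=(1-\chi\circ T^n)\prod_{i<n}\chi\circ T^i,\qquad w=\sum_{n\ge0}A^{-\gamma n}u_n.
\]
Then $0\le w\le1$, the zero set of $w$ is $Z$, and
\begin{equation}\label{eq:w}
w=1-\chi+A^{-\gamma}\chi\cdot(w\circ T)\ge A^{-\gamma}w\circ T,
\end{equation}
with equality near $Z$. Since $\chi=1$ near $0$ and $1$, the functions $u_n$ and $DT\cdot(u_n\circ T)$ are smooth. By the Leibniz rule their $j$-th derivatives are $O(A^{jn})$, so by interpolation their $C^{r-1}$ norms are $O(A^{(r-1)n})$. Hence $w$ and $DT\cdot(w\circ T)$ are $C^{r-1}$.

The map $H(x)=\int_0^xw\big/\int_0^1w$ is a homeomorphism of $I$, so $f=H\circ T\circ H^{-1}$ is transitive and piecewise monotone. The map $H\circ T$ is $C^r$, and $H^{-1}$ is $C^r$ off $H(Z)$. By \eqref{eq:w}, $f$ is locally affine with slope $\pm A^{1+\gamma}$ near $H(Z)$, and $|Df|\le A^{1+\gamma}$ everywhere. So $f$ is $C^r$, $R(f)=(1+\gamma)\log A$ and $H(Z)\subset J(R(f))$. Lemma~\ref{lem:mass}, applied to $H(\Lambda)$, gives $R(f)L(R(f))\ge\log(A-2)$.

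For $x\notin Z$ we have $|Df^n(H(x))|=A^nw(T^n(x))/w(x)$. If the orbit of $x$ lands in $Z$, this is eventually zero. Otherwise the orbit lies outside $O$ infinitely often, and at those times $w(T^n(x))=1$. So the exponent at $H(x)$ equals $\log A$ if it exists. By Birkhoff's theorem it does exist for Lebesgue almost every $x$, and $H$ is a local diffeomorphism off $Z$. Hence $L(\log A)=1$. The claim now follows from \eqref{eq:Agamma}.
\end{proof}

\subsection{Exponent zero}
The last example has an induced map which behaves like a transient random walk. For maps with countably many branches, transience was used by Iommi, Jordan and Todd \cite{IJT} to produce a discontinuous Lyapunov spectrum; see also \cite{BT}.

\begin{proof}[Proof of Theorem~\ref{thm:C} c)]
\emph{Construction.} Let $\eps>0$ be small. For $k\ge0$ put
\[
a_k=\tfrac12(\tfrac23)^k,\qquad y_k=2^{-k^4-1},\qquad P_k=[(1-a_{k+1})y_k,\,y_k],
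\]
and let $\beta(y)=\eps y^{-1}2^{-\sqrt{\log_2(1/y)}}$. On $[y_{k+1},y_k]$ we have $\eps2^{-(k+1)^2-1}\le y\beta(y)\le\eps2^{-k^2}$, and on this interval we set
\[
D\phi=(1-\chi_k)\beta+\chi_k/(2y_k).
\]
Here $\chi_k$ vanishes off $P_k$. It equals $1$ on $P_k$, except on two end intervals of length $\delta_ky_k$, where it is a rescaled copy of a fixed smooth step between $0$ and $1$. For $k=0$ the right-hand step is omitted, so that $D\phi=1$ near $\frac12$.

We want the integral of $D\phi$ over $[y_{k+1},y_k]$ to be $a_k-a_{k+1}=|P_k|/(2y_k)$. This means that
\[
\frac1{2y_k}\int_{P_k}(1-\chi_k)=\int_{y_{k+1}}^{y_k}(1-\chi_k)\beta.
\]
The left side is proportional to $\delta_k$. The right side is continuous in $\delta_k$ and lies between $c\eps2^{-(k+1)^2}$ and $C\eps(k+1)^32^{-k^2}$, with $c,C$ independent of $\eps$ and $k$. So for small $\eps$ the intermediate value theorem gives a solution with
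\begin{equation}\label{eq:delta}
c\eps2^{-(k+1)^2}\le\delta_k\le C\eps(k+1)^32^{-k^2}<a_{k+1}/2.
\end{equation}
With $\phi(0)=0$ we get $\phi(y_k)=a_k$. Extend $\phi$ by the identity on $[\frac12,1]$ and put $f=\phi^{-1}\circ T_0$.

\emph{The induced map.} Let $Z=T_0(B)=[0,\frac12]$, and define $\psi_j:Z\to Z$ by $\psi_j(z)=\phi(2^{-j-1}(1-z))$ for $j\ge0$. The intervals $\psi_j(Z)$ tile $(0,\frac12]$, and we set $F=\psi_j^{-1}$ on $\psi_j(Z)$. We ignore the countably many points whose orbits meet an endpoint of a tile; they correspond to preimages of the critical point. If $T_0(x)\in\psi_j(Z)$, then $T_0(f^i(x))=1-2^if(x)$ for $1\le i\le j+1$. Therefore
\[
T_0(f^{j+1}(x))=F(T_0(x))\quad\text{and}\quad|Df^{j+1}(x)|=|DF(T_0(x))|.
\]
We say that $j$, and the points of $\psi_j(Z)$, have \emph{level} $k$ if $k^4\le j<(k+1)^4$. These points fill $[a_{k+1},a_k]$. For $j$ of level $k$,
\begin{equation}\label{eq:psi}
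\begin{gathered}
c\eps2^{-(k+1)^2}\le|D\psi_j|\le\tfrac12,\\
|D\psi_j(z)|\le2\eps2^{-k^2}\quad\text{unless }j=k^4\text{ and }z<a_{k+1}.
\end{gathered}
\end{equation}
Since $F$ is expanding, the preimages of $\frac12$ are dense, and $f$ is exact.

By \eqref{eq:delta} and \eqref{eq:psi}, the $i$-th derivatives of $\psi_j$ and of its inverse are bounded by $2^{C_i(k+1)^2}$, where $C_i$ depends only on $i$ and $\eps$. On $\psi_j(Z)$ we have $\phi^{-1}=2^{-j-1}(1-F)$, with $j\ge k^4$. So all derivatives of $\phi^{-1}$ tend to $0$ at $0$. Thus $f$ is $C^\infty$, and its only critical point is $\frac12$.

\emph{Positive exponents.} Call a step $z\mapsto F(z)$ \emph{cheap} if $z\in\psi_{k^4}(Z)$ and $F(z)<a_{k+1}$ for some $k$. Such a step raises the level. It uses $k^4+1$ iterates of $f$, and $0\le\log|DF(z)|\le C(k+1)^2$. If all but finitely many steps of $T_0(x)$ are cheap, then $\frac1n\log|Df^n(x)|\to0$ along a subsequence. So if $x\in J(\lambda)\cap B$ with $\lambda>0$, then the orbit of $T_0(x)$ splits into infinitely many blocks, each consisting of zero or more cheap steps followed by one step which is not cheap.

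For $j$ of level $k$, at most $2^k$ types of block end with a step from $\psi_j(Z)$. The inverse branch of such a block is defined on $Z$ or on $[a_{k+1},\frac12]$, and by \eqref{eq:psi} it has Lipschitz constant at most $2\eps2^{-k^2}$. For small $\eps$,
\[
\sum_{k\ge0}(k+1)^42^k\big(2\eps2^{-k^2}\big)^s<1.
\]
Covering according to the first $n$ blocks and letting $n\to\infty$ gives $\dim_H(J(\lambda)\cap B)\le s$. Every point of $J(\lambda)\cap(0,1)$ is a regular preimage of a point of $J(\lambda)\cap B$, so $L(\lambda)\le s$.

\emph{Exponent zero.} Call a step from a point $z$ of level $k$ \emph{affine} if $\chi_k(\phi^{-1}(z))=1$. Such a step is cheap and has $|DF(z)|=2$. The points of level $k$ whose step is not affine have measure at most $\delta_k$. So the points whose first non-affine step occurs at level $k$ have measure at most $2^k\delta_k$. By \eqref{eq:delta}, for small $\eps$ the set $G\subset Z$ of points all of whose steps are affine has positive measure.

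The points of $G$ whose first levels are $k_1<\dots<k_n$ have measure at most
\[
2^{1-n}(a_{k_n}-a_{k_n+1})=\tfrac12\prod_{i=1}^n\tfrac12(\tfrac23)^{k_i-k_{i-1}},\qquad k_0:=-1.
\]
The weights $\frac12(\frac23)^l$, $l\ge1$, form a probability distribution with mean $3$. So the law of the increments $k_i-k_{i-1}$ under Lebesgue measure on $G$ is dominated by a product measure, and the strong law of large numbers gives $k_n/n\to3$ almost everywhere on $G$. If $T_0(x)$ is such a point, the times $\tau_n=\sum_{i\le n}(k_i^4+1)$ satisfy $\tau_n\sim81n^5/5$ and $|Df^{\tau_n}(x)|=2^n$. By \eqref{eq:interp}, $x\in J(0)$. Hence $J(0)$ has positive Lebesgue measure.
\end{proof}

\end{document}
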